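\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,xspace}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\HB}{HashBiCluster\xspace}
\newcommand{\LB}{LeaderBiCluster\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\profit}{profit}

\title{Bipartite Correlation Clustering in Linear Time\\ and Constantly Many Rounds with Ratio $8/5+\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bipartite Correlation Clustering one adds and deletes as few edges of a bipartite graph as possible so as to turn it into a disjoint union of bi-cliques.

Ailon, Avigdor-Elgrabli and Liberty gave a fast combinatorial $4$-approximation in 2010. The better ratios published since, $3$ and $2+\varepsilon$, require solving large linear programs. We give a randomized $(8/5+\varepsilon)$-approximation whose expected running time, for fixed $\varepsilon$, is linear in the number of vertices and edges. The algorithm is also local: it can be run in a constant number of rounds of communication along the edges of the input. Its first phase, one round of hashing followed by one greedy pass, is by itself a $3$-approximation.

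The analysis rests on a new way of rounding a fractional clustering. Only the left side is rounded, after some left vertices have copied the fractional assignment of a nearby leader. Each right vertex then chooses its cluster, and the factor $8/5$ holds for every right vertex separately.
\end{abstract}

\section{Introduction}

An instance of Bipartite Correlation Clustering (BCC) is a bipartite graph, and a solution is a partition of its vertices into any number of clusters. A solution pays one unit for each edge between different clusters, and one unit for each non-adjacent left-right pair inside a cluster. The problem models data that relate two kinds of objects, such as genes and conditions \cite{CC00} or users and items. It is the bipartite form of Correlation Clustering (CC) \cite{BBC04}, in which all pairs of vertices are charged.

Amit \cite{Amit04} showed that BCC is NP-hard and obtained ratio $11$ from a linear program. Ailon, Avigdor-Elgrabli and Liberty \cite{AAL10} argued that such programs are too large for the intended applications. They extended the pivoting method of Ailon, Charikar and Newman \cite{ACN08} to a combinatorial $4$-approximation (see also \cite{AALZ12}). Chawla et al.\ \cite{CMSY15} reached ratio $3$, which is the integrality gap of the standard LP. Recently Fan, Lee and Lee \cite{FLL26} gave a $(2+\varepsilon)$-approximation in time $n^{\mathrm{poly}(1/\varepsilon)}$ for CC with pseudometric weights, a problem that includes BCC. They remark that pivoting would bring their ratio below $2$, but give no value. To our knowledge, $4$ has remained the best ratio for BCC that does not require a large convex program.

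More is known for CC. After the factor $2$ was broken \cite{CLN22,CLLN23}, Cao et al.\ \cite{Cao24} introduced the \emph{cluster LP}, which has a variable for every possible cluster, and obtained ratio $1.485+\varepsilon$. Garc\'ia-Soriano and Schohn \cite{GS26} improved this to $1.3865+\varepsilon$. Ratios below $2$ can even be reached in sublinear time \cite{CLPTYZ24,Cao25}. The analyses for CC use the fact that two neighbors of a vertex form a charged pair, which in BCC they never do.

\subsection{Our Results}

Our main result is an algorithm, \LB, with expected ratio $8/5+\varepsilon$ and expected running time $O_\varepsilon(n+m)$ on a graph with $n$ vertices and $m$ edges. It improves on \cite{FLL26} in both ratio and time, and it lowers the ratio available in linear time from $4$ to $8/5+\varepsilon$. It also runs in $O_\varepsilon(1)$ rounds in the LOCAL model, where in each round every vertex may exchange arbitrary messages with its neighbors in the input graph. The hidden constants are very large, and we do not claim that the full algorithm is practical. Its first phase, \HB, has no parameters, scans the edges twice, and matches the ratio $3$ of \cite{CMSY15}.

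The algorithm builds a solution of the cluster LP and rounds it. The standard rounding \cite{KT02,Cao24} puts the fractional clusters in random order and sends each vertex to the first one containing it. An edge that is fractionally cut to extent $x$ is then cut with probability $2x/(1+x)$. This is more than $8x/5$ only if $0<x<1/4$.

Consider a right vertex $r$ whose edges all have small $x$. Its neighbors have nearly the same fractional assignment. If they had exactly the same one, $r$ could ignore the fractional clusters that miss them and would pay only $x$ per edge. We therefore let left vertices copy the assignment of a nearby random leader. The probability that $u$ copies $v$ equals the probability that $v$ copies $u$, so copying among the neighbors of $r$ costs $r$ nothing on average. The same is true among its non-neighbors. The remaining cost comes from a neighbor and a non-neighbor that are close to each other, and the fractional solution already pays well for such a pair.

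To build the fractional solution in linear time we adapt known ideas to the bipartite setting. Our cores play the role of the atoms of \cite{CLLN23}. Recovering a cluster from a constant-size sample follows \cite{AKK99,CLPTYZ24}, and solving the cluster LP by repeatedly pricing the vertices follows \cite{Cao25}. The prices are updated by online gradient descent \cite{Zin03}. \HB uses min-wise hashing \cite{Bro97}, and leaders are chosen as in one round of parallel pivoting \cite{CDK14}. All proofs below are self-contained.

\subsection{Paper Structure}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:alg} states the algorithm. Section~\ref{sec:analysis} analyzes its phases in order, and Section~\ref{sec:future} lists open questions. Appendix~\ref{sec:numbers} verifies the elementary inequalities used for the rounding.

\section{Notation}\label{sec:notation}

The input is $G=(L,R,E)$, given by adjacency lists, with $n=|L|+|R|$ and $m=|E|$. We write $N(v)$ for the neighborhood of $v$ and $d(v)$ for its degree, always in $G$. Isolated vertices become singletons and are ignored. The optimal cost is $\OPT$, and $t^+=\max\{t,0\}$.

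For $u\in L$ and $r\in R$, let $\sigma(u,r)=\sigma(r,u)$ be $1$ if $(u,r)\in E$ and $-1$ otherwise. Pairs on the same side have $\sigma=0$. We extend $\sigma$ to sets in either argument by summation. A cluster with left side $A$ and right side $B$ is written $S=(A,B)$, and its \emph{gain} is $\sigma(S)=\sigma(A,B)$. The cost of a clustering is $m$ minus the total gain of its clusters.

Suppose that one side of $G$ has been partitioned. A vertex $v$ of the other side pays $|N(v)\triangle P|=d(v)-\sigma(v,P)$ if it joins the part $P$, and $d(v)$ if it stays alone. Its \emph{best response} is the cheapest of these options, with ties resolved in favor of staying alone. The cost of the resulting clustering is the sum of these payments. All best responses can be found in time $O(n+m)$ by counting neighbors in each part.

A \emph{$T$-fold clustering} is a list $\cS$ of clusters in which every vertex appears exactly $T$ times. Repeated clusters count as different members of the list. Let $\cS(v)$ be the set of members containing $v$, and put
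\[
y(u,v)=\frac{|\cS(u)\cap\cS(v)|}{T},\qquad x(u,v)=1-y(u,v).
\]
Then $x$ is a pseudometric on $L\cup R$. We define
\[
\cost(\cS)=m-\frac1T\sum_{S\in\cS}\sigma(S)=\sum_{r\in R}\cost_r(\cS),\qquad
\cost_r(\cS)=\sum_{u\in N(r)}x(u,r)+\sum_{v\in L\setminus N(r)}y(v,r).
\]

\section{The Algorithm}\label{sec:alg}

Fix $0<\varepsilon\le1$. The algorithm uses the following constants, which depend only on $\varepsilon$:
\begin{gather*}
\delta=1/\lceil 120000/\varepsilon\rceil,\qquad \gamma=\delta^2,\qquad k=\gamma^{-2},\qquad \nu=4k\gamma^{-3},\qquad \omega=\nu\,(2\gamma^{-3})^k,\\
Z=1+\omega^2(\nu^2+\nu),\qquad \eta=\gamma/Z,\qquad T=Z\gamma^{-2}.
\end{gather*}

\paragraph{Phase 1 (\HB).} Order $L$ uniformly at random. Partition $R$ by grouping together the vertices that have the same first neighbor. Let every left vertex play its best response. Call the resulting clustering $\mathcal C_0$ and its cost $W$.

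\paragraph{Phase 2 (cores).} Let $\err(v)$ be the number of pairs containing $v$ on which $\mathcal C_0$ pays, and let $\err(C)=\sum_{v\in C}\err(v)$. A cluster $C=(A,B)$ of $\mathcal C_0$ is \emph{clean} if both its sides are nonempty and $\err(C)\le\delta|A||B|$. The \emph{core} of a clean cluster consists of the vertices $u\in A$ with $\err(u)\le|B|/25$ and the vertices $r\in B$ with $\err(r)\le|A|/25$. Vertices outside all cores are \emph{free}. For a free vertex $v$, let $o_v$ be the maximum of $0$ and the values $\sigma(v,K)$ over all cores $K$.

\paragraph{Phase 3 (prices).} Each free vertex has a price $p_v$ in the interval $I_v=[o_v+\gamma d(v),\,2d(v)]$, initially $2d(v)$. The profit of a cluster $S$ of free vertices is $\profit(S)=\sigma(S)-\sum_{v\in S}p_v$. There are $T$ rounds. In each round, every edge $(u_0,r_0)$ independently launches the following \emph{trial} with probability $1/(d(u_0)d(r_0))$.
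\begin{enumerate}
\item Draw $b$ uniformly from $\{1,\dots,2d(u_0)\}$. Let $r_1,\dots,r_k$ be the ends of $k$ independent two-step random walks in $G$ from $r_0$. Abort if some $d(r_i)$ exceeds $2d(r_0)/\gamma$.
\item Let $A'$ be the set of free $u\in L$ with $\frac bk\sum_{i}\sigma(u,r_i)>p_u$.
\item Let $B'$ be the set of free $r\in R$ with $\sigma(A',r)>p_r$. Report $(A',B')$ if its profit is positive.
\end{enumerate}
The \emph{load} $\lambda_v$ is $\omega$ times the number of clusters reported in the round that contain $v$. At the end of the round, $p_v$ is replaced by the point of $I_v$ nearest to $p_v+\eta\,d(v)(\lambda_v-1)$.

After the last round, form a list containing $\omega$ copies of every reported cluster and $T$ copies of every core. A free vertex that appears $j>T$ times is deleted from $j-T$ members. A free vertex $v$ that appears $j<T$ times is added to $T-j$ copies of a core attaining $o_v$ if $o_v>0$, and otherwise receives $T-j$ singleton clusters. Discard empty members. The result is a $T$-fold clustering $\cS$.

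\paragraph{Phase 4 (rounding).} For $u\in L$ let $\Ball(u)=\{v\in L: x(u,v)\le0.55\}$, and let
\[
\rho(t)=\min\{0.4,\ 1.6\,(0.55-t)^+\}.
\]
\begin{enumerate}
\item Choose a new uniformly random order of $L$, and let $f(u)$ be the first vertex of $\Ball(u)$. A vertex $h$ with $f(h)=h$ is a \emph{leader}. Every $h\in L$ draws an independent uniform $\xi_h\in(0,1)$.
\item A vertex $u$ \emph{follows} $h=f(u)$ if $h$ is a leader and $\xi_h\le\rho(x(u,h))$. Put $\pi(u)=h$ in this case, and $\pi(u)=u$ otherwise.
\item Order $\cS$ uniformly at random and assign each $u\in L$ to the first member of $\cS(\pi(u))$. The vertices assigned to the same member form a part.
\item Let every right vertex play its best response, and output the clustering.
\end{enumerate}

\begin{theorem}\label{thm:hash}
\HB runs in time $O(n+m)$ and has expected cost at most $3\cdot\OPT$.
\end{theorem}

\begin{theorem}\label{thm:main}
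For every fixed $\varepsilon\in(0,1]$, \LB has expected cost at most $(8/5+\varepsilon)\OPT$ and expected running time $O_\varepsilon(n+m)$. It can be implemented in $O_\varepsilon(1)$ rounds of the LOCAL model on $G$.
\end{theorem}

\section{Algorithm Analysis}\label{sec:analysis}

We begin with the first phase.

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
The running time is clear. Fix an optimal clustering and one of its clusters $(A,B)$ with $A\ne\emptyset$. Let $h$ be the first vertex of $A$ in the random order, and let $P\subseteq N(h)$ be the set of right vertices whose first neighbor is $h$. Each $u\in A$ may join $P$, or stay alone if $P$ is empty. It therefore pays at most
\[
|N(u)\triangle P|\le|N(u)\triangle B|+|B\triangle P|.
\]
A vertex of $B\triangle P$ either lies in $B\triangle N(h)$, or lies in $B$ and has a neighbor that precedes all of $A$. The vertex $h$ is uniform in $A$, and a given left vertex outside $A$ precedes all of $A$ with probability less than $1/|A|$. So the vertices of $A$ pay, in expectation, at most
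\[
2\sum_{u\in A}|N(u)\triangle B|+\sum_{r\in B}|N(r)\setminus A|.
\]
Summed over the optimal clusters, the first term equals $2\cdot\OPT$ and the second is at most $\OPT$.
\end{proof}

In the next two subsections $\mathcal C_0$ is fixed. We show that $\E[\cost(\cS)]\le\OPT+O(\delta)W$.

\subsection{Cores and Free Vertices}

Let $M$ be the sum of the degrees of the free vertices. The \emph{fringe} of a core $K$ consists of the free vertices that are adjacent to at least a third of the opposite side of $K$. Let $F_K$ be the number of left-right pairs within the fringe.

\begin{lemma}\label{lem:sizes}
We have $M\le6W/\delta$ and $\sum_KF_K\le12400\,\delta W$. Moreover, if $K=(K_L,K_R)$ is a core with $a=|K_L|$ and $b=|K_R|$, then
\begin{equation}\label{eq:core}
|N(u)\triangle K_R|\le b/20\quad(u\in K_L),\qquad |N(r)\triangle K_L|\le a/20\quad(r\in K_R).
\end{equation}
\end{lemma}
\begin{proof}
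The degrees in a cluster $C=(A,B)$ that is not clean sum to at most $2|A||B|+\err(C)\le3\err(C)/\delta$. A free vertex of a clean cluster has $d(v)\le26\err(v)$. Since $\sum_v\err(v)=2W$, the bound on $M$ follows.

Let $K$ be the core of $C=(A,B)$. Then $|A\setminus K_L|\le25\err(C)/|B|\le25\delta|A|$, and likewise on the right. As $\delta\le10^{-4}$, we get $a\ge0.9975|A|$ and $b\ge0.9975|B|$. For $u\in K_L$ this gives $|N(u)\triangle K_R|\le0.0425|B|\le b/20$. The other half of \eqref{eq:core} is symmetric.

At most $\err(C)+|B||A\setminus K_L|\le26\err(C)$ edges join $K_R$ to $L\setminus K_L$. So the fringe has at most $78\err(C)/b$ left vertices, and similarly at most $78\err(C)/a$ right vertices. Hence $F_K\le78^2\err(C)^2/(ab)\le6200\,\delta\err(C)$. Summing over the cores finishes the proof.
\end{proof}

\begin{lemma}\label{lem:intact}
In an optimal clustering, each core $K$ lies within one cluster, and all other vertices of that cluster belong to the fringe of $K$.
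\end{lemma}
\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the fractions of $K_L$ and $K_R$ in the $i$th optimal cluster. By \eqref{eq:core}, $K$ contains at most $ab/20$ non-adjacent left-right pairs, and at most $ab/10$ edges leave it. Making $K$ a cluster of its own therefore increases the total gain by at least $(1-\sum_i\alpha_i\beta_i-\frac1{10}-\frac1{10})ab$. By optimality $\sum_i\alpha_i\beta_i\ge4/5$, so some $\beta_j\ge4/5$. Then
\[
\frac45\le\alpha_j\beta_j+(1-\alpha_j)(1-\beta_j)\le\max\{\alpha_j,1/2\},
\]
so $\alpha_j\ge4/5$ as well. Let $C$ be the $j$th cluster.

Suppose that $C\setminus K$ has $sb$ right vertices and $s'a$ left vertices. Splitting $C$ into $C\cap K$ and $C\setminus K$ does not improve the clustering, so by \eqref{eq:core},
\[
0\le\sigma(C\cap K,\,C\setminus K)\le\alpha_jab\left(\tfrac1{10}-s\right)+\beta_jab\left(\tfrac1{10}-s'\right).
\]
This gives $s,s'\le\frac1{10}(1+\frac54)<\frac14$.

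A vertex $u\in K_L\setminus C$ would contribute at most $b/5+b/20=b/4$ to the gain of its own cluster. On the other hand $\sigma(u,C)\ge4b/5-b/10-b/4>b/4$, so moving $u$ to $C$ would be an improvement. The same holds on the right, and thus $K\subseteq C$.

Two cores cannot share a cluster, since the right side of each would be smaller than a quarter of the right side of the other. So every $u\in C\setminus K$ is free, and optimality gives $\sigma(u,C)\ge0$. If $u\in L$, this implies $\sigma(u,K)\ge-b/4$, so $u$ has at least $3b/8$ neighbors in $K_R$ and is in the fringe. Right vertices are symmetric.
\end{proof}

For a family $\mathcal O$ of disjoint clusters of free vertices, define its \emph{value} to be $\sum_{S\in\mathcal O}\sigma(S)$ plus the sum of $o_v$ over the free vertices that it does not cover. Let $\Gamma$ be the largest value of such a family. Applying Lemma~\ref{lem:intact}, with $\mathcal O$ consisting of the optimal clusters that contain no core, we get:

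\begin{corollary}\label{cor:reduce}
$\displaystyle m-\OPT\le\Gamma+\sum_K\bigl(\sigma(K)+F_K\bigr)$.
\end{corollary}

\subsection{Trials and Prices}

The next two lemmas concern one round of Phase 3, with arbitrary fixed prices $p_v\in I_v$.

\begin{lemma}\label{lem:load}
For each free vertex $v$, the expected number of trials that put $v$ in $A'\cup B'$ is at most $\nu$. Consequently $\E[(1-\lambda_v)^2]\le Z$.
\end{lemma}
\begin{proof}
Let $v\in L$. If a trial puts $v$ in $A'$, then $b>\gamma d(v)$, so $d(u_0)>\gamma d(v)/2$. Also, one of its walks $r_0,u,r$ ends in $N(v)$, and $d(r_0)\ge\gamma d(r)/2$ because the trial did not abort. Restricting the sums to $r_0$ and $u_0$ that satisfy these degree bounds, the expected number of such trials is at most
\[
k\sum_{r\in N(v)}\sum_{u\in N(r)}\sum_{r_0\in N(u)}\frac1{d(r_0)d(u)}\sum_{u_0\in N(r_0)}\frac1{d(u_0)d(r_0)}
\le k\sum_{r\in N(v)}\sum_{u\in N(r)}\frac2{\gamma d(r)}\cdot\frac2{\gamma d(v)}=\frac{4k}{\gamma^2}.
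\]
A right vertex $v$ enters $B'$ only if more than $\gamma d(v)$ of its neighbors are in $A'$. Its expected count is therefore at most $4k/\gamma^3=\nu$.

Each count is a sum of independent indicators, one per edge, so its second moment is at most $\nu^2+\nu$. Finally, $(1-\lambda_v)^2\le1+\lambda_v^2$.
\end{proof}

Below, sums over $v$ range over the free vertices. Define
\[
\Lambda=\omega\sum_{S\text{ reported}}\sigma(S)+\sum_vp_v(1-\lambda_v)=\sum_vp_v+\omega\sum_{S\text{ reported}}\profit(S).
\]

\begin{lemma}\label{lem:round}
$\E[\Lambda]\ge\Gamma-5\gamma M$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ have value $\Gamma$. Since $p_v\ge o_v$,
\begin{equation}\label{eq:lag}
\sum_vp_v+\sum_{S\in\mathcal O}\profit(S)\ge\Gamma.
\end{equation}
As long as some $S\in\mathcal O$ has a vertex $v$ with $\sigma(v,S)\le p_v$, delete $v$ from $S$. This preserves \eqref{eq:lag}. Let $(A,B)$ be a nonempty cluster that remains. Each of its vertices satisfies $\sigma(v,A\cup B)>\gamma d(v)$, and in particular is adjacent to more than half of the opposite side. Hence, for $u\in A$ and $r\in B$,
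\begin{equation}\label{eq:deg}
\gamma d(u)<|B|<2d(u),\qquad \gamma d(r)<|A|<2d(r),\qquad |N(r)\cap A|>\left(\tfrac12+\tfrac\gamma4\right)|A|.
\end{equation}

By \eqref{eq:deg}, the edges inside $(A,B)$ launch at least $\gamma^2/2$ trials in expectation. Consider one of these trials. With probability at least $\gamma/(2k)$ it draws $b$ with $(1-1/k)|B|<b\le|B|$. Any $r\in B$ has more than $\gamma|A|/2$ neighbors in $A\cap N(r_0)$, so a walk ends at $r$ with probability at least
\[
\frac{\gamma|A|}2\cdot\frac\gamma{|A|}\cdot\frac\gamma{|B|}=\frac{\gamma^3}{2|B|}.
\]
We may thus imagine that each $r_i$ is drawn uniformly from $B$ with probability $\gamma^3/2$, and from some other distribution otherwise. Call the trial \emph{lucky} if $b$ is in the above range and all $k$ draws are of the first kind. The cluster $(A,B)$ has at least $1/\omega$ lucky trials in expectation, and by \eqref{eq:deg} they do not abort.

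Condition on a trial being lucky. For a free $u\in L$, let $\theta_u=|N(u)\cap B|/|B|$, and let $\hat\theta_u$ be the fraction of the $r_i$ that are adjacent to $u$. The trial estimates $\sigma(u,B)=|B|(2\theta_u-1)$ by $b(2\hat\theta_u-1)$, with error at most $|B|(2|\theta_u-\hat\theta_u|+1/k)$. The set $B'$ maximizes the profit given $A'$, and $A'$ maximizes the estimated profit given $B$. Therefore
\[
\profit(A',B')\ge\profit(A',B)\ge\profit(A,B)-|B|\sum_{u\in A\cup A'}\left(2|\theta_u-\hat\theta_u|+\tfrac1k\right).
\]
We have $\Pr[u\in A\cup A']\le2\theta_u$. For $u\in A$ this holds because $\theta_u>1/2$, and otherwise it is Markov's inequality for the event $\hat\theta_u>1/2$. The variance of $\hat\theta_u$ is at most $\theta_u/k$. By the Cauchy--Schwarz inequality, the subtracted term has expectation at most
\[
|B|\sum_u\left(\frac{2\sqrt2\,\theta_u}{\sqrt k}+\frac{2\theta_u}k\right)\le\frac5{\sqrt k}\sum_{r\in B}d(r)=5\gamma\sum_{r\in B}d(r).
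\]
No trial contributes negatively, and different clusters have different lucky trials. So $\omega$ times the expected reported profit is at least $\sum_{S\in\mathcal O}\profit(S)-5\gamma M$. Now apply \eqref{eq:lag}.
\end{proof}

\begin{lemma}\label{lem:frac}
$\E[\cost(\cS)]\le\OPT+25000\,\delta W$.
\end{lemma}
\begin{proof}
Let a superscript $t$ denote the round. For any $p^*_v\in I_v$, projection onto $I_v$ does not increase the distance to $p^*_v$. Hence
\[
(p^t_v-p^*_v)(1-\lambda^t_v)\le\frac{(p^t_v-p^*_v)^2-(p^{t+1}_v-p^*_v)^2}{2\eta\,d(v)}+\frac{\eta\,d(v)}2(1-\lambda^t_v)^2.
\]
Let $\bar\lambda_v$ be the average of the loads $\lambda_v^t$, and let $H$ be $\omega/T$ times the total gain of all reported clusters. Averaging over $t$ and summing over $v$ gives, for all choices of $p^*$ simultaneously,
\[
H+\sum_vp^*_v(1-\bar\lambda_v)\ge\frac1T\sum_t\Lambda^t-\sum_vd(v)\left(\frac2{\eta T}+\frac\eta{2T}\sum_t(1-\lambda^t_v)^2\right).
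\]
By Lemmas~\ref{lem:load} and~\ref{lem:round}, the right side has expectation at least $\Gamma-8\gamma M$. Take $p^*_v=2d(v)$ if $\bar\lambda_v>1$, and $p^*_v=o_v+\gamma d(v)$ otherwise. This yields
\begin{equation}\label{eq:value}
\E\Bigl[H-\sum_vd(v)(\bar\lambda_v-1)^++\sum_vo_v(1-\bar\lambda_v)^+\Bigr]\ge\Gamma-9\gamma M.
\end{equation}

When the list is formed, a free vertex $v$ appears $T\bar\lambda_v$ times. Deleting it from a member lowers the gain by at most $d(v)$. A vertex that is added to a copy of a core $K$ has $\sigma(v,K)=o_v>0$, so it is in the fringe of $K$. The gain of that copy is thus at least $\sigma(K)-F_K$ plus the sum of $o_v$ over its added vertices. By \eqref{eq:value},
\[
m-\E[\cost(\cS)]\ge\Gamma-9\gamma M+\sum_K\bigl(\sigma(K)-F_K\bigr).
\]
Corollary~\ref{cor:reduce} and Lemma~\ref{lem:sizes} now give $\E[\cost(\cS)]\le\OPT+(54+24800)\delta W$.
\end{proof}

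\subsection{Leaders and Followers}

This subsection proves the rounding guarantee. It uses nothing about how $\cS$ was obtained.

\begin{theorem}\label{thm:rounding}
For every $T$-fold clustering $\cS$ and every $r\in R$, the expected payment of $r$ in Phase 4 is at most $\frac85\cost_r(\cS)$.
\end{theorem}

Fix $r$. Write $N=N(r)$, $\bar N=L\setminus N$, $y_u=y(u,r)$ and $x_u=1-y_u$. The triangle inequality gives $|y_u-y_v|\le x(u,v)\le x_u+x_v$. We use the functions
\[
J(y)=\frac y{2-y},\qquad e(x)=\frac{2x}{1+x}-1.6x,\qquad g(x)=\frac{x(1-x)}{1+x},\qquad \varphi(x)=\min\left\{0.045,\ \tfrac9{16}(x-0.28)^+\right\}
\]
on $[0,1]$, and $q(x)=(0.4-1.6x)/(1-x)$ on $[0,1/4]$. Here $e(x)=1-J(1-x)-1.6x$ is the amount by which the standard rounding exceeds the budget of an edge. It is at most $0$ for $x\ge1/4$, and $e(x)=g(x)q(x)$ for $x\le1/4$. The following facts are checked in Appendix~\ref{sec:numbers}.

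\begin{lemma}\label{lem:numbers}\leavevmode
\begin{enumerate}
\item[(a)] For $0\le x\le1/4$ we have $e(x)\le0.0225$, $\;xq(x)\le0.0288$ and $g(x)+x/1.28\le0.35$.
\item[(b)] For $0\le x\le1/4$ we have $q(x)\le\rho(x+0.28)$.
\item[(c)] For $1/4\le x\le1$ we have $\varphi(x)\le-e(x)$.
\item[(d)] If $0\le b\le a\le1$ and $t=a-b\le0.55$, then
\[
0.6-1.6t+\bigl(1-2.05\rho(t)\bigr)\bigl(J(a)-J(b)\bigr)-0.05J(b)\ge0.07.
\]
\end{enumerate}
\end{lemma}

For $u,v\in L$, let $\mu(u,v)=1/|\Ball(u)\cup\Ball(v)|$ if $v\in\Ball(u)$, and $\mu(u,v)=0$ otherwise. This is the probability that $v$ is a leader and $f(u)=v$. The function $\mu$ is symmetric, and $\sum_v\mu(u,v)\le1$. Put
\[
D=\sum_{u\in N}\sum_{v\in\bar N}\mu(u,v)\,\rho(x(u,v))\,\bigl(J(y_u)-J(y_v)\bigr).
\]

\begin{lemma}\label{lem:symmetry}
$\displaystyle\E\sum_{u\in N}J(y_{\pi(u)})=\sum_{u\in N}J(y_u)-D$ \ and \ $\displaystyle\E\sum_{v\in\bar N}J(y_{\pi(v)})=\sum_{v\in\bar N}J(y_v)+D$.
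\end{lemma}
\begin{proof}
For $u\ne v$, the events $\pi(u)=v$ and $\pi(v)=u$ both have probability $\mu(u,v)\rho(x(u,v))$. Their effects cancel when $u$ and $v$ are both in $N$ or both in $\bar N$. The remaining pairs give the stated terms.
\end{proof}

Since $r$ plays a best response, it suffices to analyze any one strategy for it. Given $\pi$, let $r$ choose a nonempty set $\mathcal B$ of members of $\cS$ and join the part of the first member of $\mathcal B$, staying alone if that part is empty. A vertex $u$ with $\pi(u)=w$ is in this part exactly when the first member of $\mathcal B\cup\cS(w)$ lies in $\mathcal B\cap\cS(w)$.

The default choice is $\mathcal B=\cS(r)$. With it, $u$ joins $r$ with probability $J(y_w)$. Alternatively, $r$ may \emph{adopt} a vertex $h$ with $y_h>0$ by choosing $\mathcal B=\cS(r)\cap\cS(h)$. The probability is then $\tau/(1+y_h-\tau)$, where $\tau=|\cS(r)\cap\cS(h)\cap\cS(w)|/T$ satisfies $y_w-x_h\le\tau\le\min\{y_w,y_h\}$. Let $\Delta_u$ be this probability minus $J(y_w)$. Then
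\begin{equation}\label{eq:delta}
\Delta_u=g(x_h)\ \text{ if }w=h,\qquad\text{and always}\quad-\frac{x_h}{1+x_w}\le\Delta_u\le x_hJ(y_w).
\end{equation}
The equality is the case $\tau=y_h$. The lower bound follows by substituting $\tau=y_w-x_h$ in an increasing function of $\tau$. The upper bound follows from
\[
\frac\tau{1+y_h-\tau}=J(\tau)\left(1+\frac{x_h}{1+y_h-\tau}\right)\le J(y_w)(1+x_h).
\]

We now specify the strategy. Call a vertex $h$ \emph{strong} if $h\in N$ and $x_h\le1/4$. Let
\[
U=N\cup\{v\in\bar N: y_v\ge0.09\},
\]
and let $h$ be the first vertex of $U$ in the order of Step 1. The vertex $r$ adopts $h$ if $h$ is strong and $\xi_h\le q(x_h)$. Otherwise it makes the default choice, and we set all $\Delta_u$ to $0$.

\begin{lemma}\label{lem:adopt}
Fix an order of $L$ in which $h$ is strong, and take expectations over the variables $\xi$. Then
\begin{align*}
\E[\Delta_u]&\ge e(x_h)-\varphi(x_u)&&\text{for }u\in N,\\
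\E[\Delta_v]&\le e(x_h)\,\mathbf 1[f(v)=h]+0.05\,\E[J(y_{\pi(v)})]&&\text{for }v\in\bar N.
\end{align*}
\end{lemma}
\begin{proof}
If $x_w\le0.36$, then every $v\in\Ball(w)$ has $y_v\ge0.64-0.55=0.09$, so $\Ball(w)\subseteq U$. Hence
\begin{equation}\label{eq:first}
x_w\le0.36\ \text{ and }\ x(w,h)\le0.55\quad\Longrightarrow\quad f(w)=h.
\end{equation}
In particular, $h$ is a leader.

\medskip\noindent{\bf Case 1.} $u\in N$. Suppose that $r$ adopts $h$ and that $w=\pi(u)\ne h$. We claim that $x_w>0.28$. If not, then $x(w,h)\le x_h+0.28\le0.53$, so $f(w)=h$ by \eqref{eq:first}. Thus $w$ is not a leader, which forces $w=u$. But $\xi_h\le q(x_h)\le\rho(x(u,h))$ by Lemma~\ref{lem:numbers}(b). So $u$ follows $h$, a contradiction.

Let $P$ be the probability that $r$ adopts $h$ and $\pi(u)\ne h$. By the claim and \eqref{eq:delta},
\[
\E[\Delta_u]\ge g(x_h)q(x_h)-\bigl(g(x_h)+x_h/1.28\bigr)P.
\]
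The first term is $e(x_h)$. Since $P\le q(x_h)$, the subtracted term is at most $0.0225+0.0288/1.28=0.045$. This suffices when $x_u\ge0.36$.

If $x_u<0.36$ and $\xi_h\le\rho(x_h+x_u)$, then $x(u,h)\le x_h+x_u<0.55$, and $u$ follows $h$ by \eqref{eq:first}. Therefore
\[
P\le\bigl(\rho(x_h+0.28)-\rho(x_h+x_u)\bigr)^+\le1.6\,(x_u-0.28)^+.
\]
The subtracted term is then at most $0.56\,(x_u-0.28)^+\le\varphi(x_u)$.

\medskip\noindent{\bf Case 2.} $v\in\bar N$. If $f(v)\ne h$, then $\pi(v)$ is independent of $\xi_h$. So \eqref{eq:delta} gives
\[
\E[\Delta_v]\le x_hq(x_h)\,\E[J(y_{\pi(v)})]\le0.0288\,\E[J(y_{\pi(v)})].
\]
If $f(v)=h$, then $\pi(v)\in\{h,v\}$, and \eqref{eq:delta} gives
\[
\E[\Delta_v]\le q(x_h)\bigl(g(x_h)+x_hJ(y_v)\bigr)\le e(x_h)+0.0288J(y_v).
\]
Here $\pi(v)=v$ with probability at least $0.6$, so $0.0288J(y_v)\le0.048\,\E[J(y_{\pi(v)})]$.
\end{proof}

After paying for adoption, each left vertex has some budget left. We define it by
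\begin{align*}
s(u)&=e(x_u)^+-e(x_u)-\varphi(x_u)&&\text{for }u\in N,\\
s(v)&=1.6y_v-1.05J(y_v)-0.0225\cdot\mathbf 1[y_v\ge0.09]&&\text{for }v\in\bar N.
\end{align*}
All these numbers are nonnegative. For $u\in N$ this is Lemma~\ref{lem:numbers}(c), together with $\varphi=0$ on $[0,1/4]$. For $v\in\bar N$ it follows from $J(y)\le y$ and $0.55\cdot0.09>0.0225$.

\begin{lemma}\label{lem:pair}
If $u\in N$, $v\in\bar N$ and $x(u,v)\le0.55$, then
\[
2.05\,\rho(x(u,v))\bigl(J(y_u)-J(y_v)\bigr)+e(x_u)^+\le s(u)+s(v).
\]
\end{lemma}
\begin{proof}
Let $a=y_u$ and $b=y_v$. If $a<b$, the left side is at most $e(x_u)^+\le0.0225$. It can be positive only if $a>3/4$, and then $s(v)\ge0.55b-0.0225>0.0225$.

If $a\ge b$, put $t=a-b\le x(u,v)$, so that $\rho(x(u,v))\le\rho(t)$. Since $-e(x_u)=0.6-1.6a+J(a)$,
\[
s(u)+s(v)-e(x_u)^+\ge0.6-1.6t+J(a)-J(b)-0.05J(b)-0.0675.
\]
By Lemma~\ref{lem:numbers}(d), this is at least $2.05\rho(t)(J(a)-J(b))$.
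\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Under the strategy above, the expected payment of $r$ is
\begin{equation}\label{eq:pay}
\E\Bigl[\sum_{u\in N}\bigl(1-J(y_{\pi(u)})-\Delta_u\bigr)+\sum_{v\in\bar N}\bigl(J(y_{\pi(v)})+\Delta_v\bigr)\Bigr].
\end{equation}
The vertex $h$ is uniform in $U$, and $e(x)^+\le0.0225$ for all $x$. So Lemma~\ref{lem:adopt} gives
\[
\E\sum_{u\in N}\Delta_u\ge\frac{|N|}{|U|}\sum_{u\in N}e(x_u)^+-\sum_{u\in N}\varphi(x_u)
\ge\sum_{u\in N}\bigl(e(x_u)^+-\varphi(x_u)\bigr)-0.0225\,|U\setminus N|.
\]
If $u$ is strong and $h=u$, then $u$ is a leader. Hence the event that $h=u$ and $f(v)=u$ has probability at most $\mu(u,v)$. Lemmas~\ref{lem:adopt} and~\ref{lem:symmetry} now give
\[
\E\sum_{v\in\bar N}\Delta_v\le\sum_{u\in N}\sum_{v\in\bar N}\mu(u,v)\,e(x_u)^++0.05\Bigl(\sum_{v\in\bar N}J(y_v)+D\Bigr).
\]
Substitute these two bounds and Lemma~\ref{lem:symmetry} into \eqref{eq:pay}. The expected payment minus $1.6\cost_r(\cS)$ is then at most
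\[
2.05D+\sum_{u\in N}\sum_{v\in\bar N}\mu(u,v)\,e(x_u)^+-\sum_{w\in L}s(w)
\ \le\ \sum_{u\in N}\sum_{v\in\bar N}\mu(u,v)\bigl(s(u)+s(v)\bigr)-\sum_{w\in L}s(w),
\]
where the inequality is Lemma~\ref{lem:pair}. The right side is at most $0$, because $s\ge0$ and the row and column sums of $\mu$ are at most $1$.
\end{proof}

\subsection{Obtaining the Main Theorem}

\paragraph{Ratio.} By Theorem~\ref{thm:rounding}, Lemma~\ref{lem:frac} and Theorem~\ref{thm:hash}, the expected cost of the output is at most
\[
\tfrac85\bigl(\OPT+25000\,\delta\,\E[W]\bigr)\le\left(\tfrac85+120000\,\delta\right)\OPT\le\left(\tfrac85+\varepsilon\right)\OPT.
\]

\paragraph{Time.} We work on a word RAM that can draw uniform random integers. Phases 1 and 2 scan each adjacency list a constant number of times. To compute $o_v$, only cores containing a neighbor of $v$ need to be examined.

In a trial, every vertex of $A'$ is adjacent to some $r_i$, so $A'$ is found in time $O(kd(r_0)/\gamma)$. Multiplied by the launch probability, this is $O(k/\gamma)$ per edge. The set $B'$ and the profit are found by scanning the adjacency lists of $A'$. By Lemma~\ref{lem:load}, this takes expected time $O(\nu m)$ per round. So Phase 3 takes expected time $O_\varepsilon(n+m)$, and $\cS$ has at most $nT$ members.

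In Phase 4 the balls are never listed. We have $v\in\Ball(u)$ exactly when $\cS(u)$ and $\cS(v)$ have a common subset of size $\lceil0.45T\rceil$. Each left vertex writes down its at most $2^T$ subsets of this size. A radix sort then finds the first owner of every subset, and $f(u)$ is the earliest of the first owners of the subsets of $u$. For each $\xi_h$ we only need to draw its position relative to the $T+1$ possible values of $\rho$. The remaining steps take time $O(nT+m)$.

\paragraph{Locality.} Generate each random order by assigning independent uniform numbers to its elements. All of the following have their vertices within distance $O(1)$ of each other in $G$: a cluster of $\mathcal C_0$, a core with its fringe, the set of vertices examined by a trial, and a member of $\cS$. The same then holds for a ball, whose vertices each share a member of $\cS$ with its center, and for a part in Phase 4. Hence each step of the algorithm takes $O(1)$ rounds of communication, and the whole algorithm takes $O(T)$ rounds. This completes the proof of Theorem~\ref{thm:main}.

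\section{Future Work}\label{sec:future}

The best possible ratio for BCC remains open. We do not claim that $8/5$ is the integrality gap of the cluster LP, and we do not know whether the ratios known for CC can be matched. The constant in our running time is doubly exponential in a polynomial of $1/\varepsilon$, and it would be useful to make it polynomial. Finally, we ask whether an algorithm as simple as \HB, perhaps with a few more passes of best responses, achieves ratio $2$.

\appendix
\section{Proof of Lemma~\ref{lem:numbers}}\label{sec:numbers}

All decimals below are exact.

\paragraph{(a)} After clearing denominators, the first two claims become
\[
1.6x^2-0.3775x+0.0225\ge0\qquad\text{and}\qquad1.6x^2-0.4288x+0.0288\ge0.
\]
Both discriminants are negative, since $0.3775^2<0.144$ and $0.4288^2<0.18432$. For the third claim, $g$ is increasing on $[0,1/4]$, and $g(1/4)+0.25/1.28=0.3453125$.

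\paragraph{(b)} We have $q(x)=1.6\,(0.25-x)/(1-x)\le0.4$. It remains to show that $(0.25-x)/(1-x)\le0.27-x$. This is equivalent to $x^2-0.27x+0.02\ge0$, which holds because $0.27^2<0.08$.

\paragraph{(c)} On $[0.25,0.28]$ we have $\varphi=0\le-e$. The function $-e$ is convex, so it lies above its tangent at $1/3$, which is $0.475x-0.125$. This line is increasing, with values $0.008$ at $x=0.28$ and $0.046$ at $x=0.36$. The function $\varphi$ rises linearly from $0$ to $0.045$ between these points and is constant afterwards.

\paragraph{(d)} Note that $1-2.05\rho(t)\ge0.18$. If $t\le0.3$, the left side is at least $0.6-0.48-0.05=0.07$.

Let $0.3\le t\le0.55$. We have
\[
J(a)=J(b)\left(1+\frac t{2-a}\right)+J(t)\left(1+\frac b{2-a}\right)\ge J(b)+\frac t2J(b)+J(t)+J(t)J(b).
\]
Since $J(t)\ge t/2$, it follows that $J(a)-J(b)\ge J(t)+tJ(b)$. As $0.18t>0.05$, the term $tJ(b)$ covers the subtracted $0.05J(b)$. In this range $1-2.05\rho(t)=3.28t-0.804$, so it suffices to show that
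\[
0.53-1.6t+(3.28t-0.804)\frac t{2-t}\ge0.
\]
Multiplying by $2-t$ gives $4.88t^2-4.534t+1.06\ge0$. This holds because $4.534^2=20.557156$ is less than $4\cdot4.88\cdot1.06=20.6912$. \qed

\end{document}
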